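\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\LStar}{\ensuremath{\mathtt{L}^{\!\star}}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\hyp}{\mathcal{H}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\epi}{\mathcal{E}}
\newcommand{\mono}{\mathcal{M}}
\newcommand{\wrap}{\mathcal{W}}
\newcommand{\fpow}{\mathcal{P}_{\mathsf{f}}}
\newcommand{\rch}{\mathsf{reach}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\pred}{\mathsf{pred}}
\newcommand{\tg}{\mathsf{t}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Learning Generalised Tree Automata with an Optimal Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
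\titlerunning{Optimal Learning of Generalised Tree Automata}
\institute{}
\maketitle

\begin{abstract}
Active automata learning infers an automaton from membership and equivalence queries.
Van Heerdt et al.\ gave a categorical version of the \LStar{} algorithm, proved that it terminates, and made it concrete for strongly finitary $\cat{Set}$ functors that preserve weak pullbacks.
We remove the weak pullback hypothesis, allow arbitrary equations, and strengthen termination to a query bound.
A minimal automaton with $n$ states and $N$ transitions can be learned with $n$ equivalence queries and $nN+O(N\log n)$ membership queries, however large the counterexamples are.
For all non-degenerate functors of finite arity, we prove that every learner with hypotheses of polynomial size needs $\Omega(nN)$ queries in total.
The query complexity is therefore $\Theta(n^{r+1})$ for trees of arity $r\ge2$, and $\Theta(kn^2)$ for words over $k\ge2$ letters.
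For unordered trees we show that it is $\Theta(N\log n)$ instead.
\end{abstract}

\section{Introduction}

Automata learning builds a model of a system by experimenting with it.
Experiments are usually far more expensive than the computation between them, so learners are compared by the number of queries they pose.
The standard setting is that of Angluin's algorithm \LStar~\cite{angluin87}, which learns a deterministic automaton from membership and equivalence queries.
Rivest and Schapire~\cite{rs93} reduced the number of queries to $O(kn^2+n\log m)$, for $n$ states, $k$ letters and counterexamples of length $m$.
Current algorithms have the same worst-case bound~\cite{lsharp,wissmann}.

The Categorical Automata Learning Framework, CALF~\cite{calf}, treats the many variants of \LStar{} uniformly.
Van Heerdt, Kapp\'e, Rot, Sammartino and Silva~\cite{hkrss} equipped it with an abstract algorithm for algebras of a functor $F$.
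Their main theorem says that this algorithm terminates if the target has finitely many subobjects and quotients, and that the result is minimal if the rows of the table always form a recursive coalgebra.
They turn it into a concrete learner for $\cat{Set}$ functors that are strongly finitary and preserve weak pullbacks.
This leaves three questions.
\begin{enumerate}[leftmargin=*]
\item Which of these hypotheses are needed?
\item Can the learner handle arbitrary equations, beyond the flat ones that can be built into $F$? This is posed as an open problem in~\cite{hkrss}.
\item How many queries does learning take? The theorem gives no bound. Even for words, we know of no matching bounds on the total number of queries for learners with hypotheses of polynomial size.
\end{enumerate}
We address all three, and the last is our main concern.
Write $N=|I|+|Fn|$ for the number of transitions of an $n$-state automaton with leaf symbols $I$.
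After recalling the framework (Section~\ref{sec:prelim}), we give the following.
\begin{enumerate}[leftmargin=*]
\item A sharper abstract termination theorem (Section~\ref{sec:abstract}). Chain conditions suffice for termination. For targets of finite height we bound the length of runs and drop the recursiveness hypothesis.
\item A learner for every strongly finitary $\cat{Set}$ functor and every set of equations (Sections~\ref{sec:trees}--\ref{sec:alg}). It uses $n$ equivalence queries and $nN+O(N\log n)$ membership queries, and all its hypotheses satisfy the equations. For words, this removes the term $n\log m$ from the bound of Rivest and Schapire.
\item A matching lower bound $\Omega(nN)$ for all non-degenerate functors of finite arity (Section~\ref{sec:lower}). Each query, of either type, counts as one. The bound holds for randomised learners with hypotheses of any fixed polynomial size.
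\item A proof that this lower bound does not extend to all functors (Section~\ref{sec:unordered}). Unordered tree automata have query complexity $\Theta(2^n\log n)$, whereas $nN=\Theta(n2^n)$.
\end{enumerate}
This determines the query complexity of all three running examples of~\cite{hkrss}.
Our upper bounds concern queries, and the step that removes the dependence on $m$ does not run in polynomial time.
Section~\ref{sec:related} compares with earlier work, and Section~\ref{sec:future} lists what remains open.
Proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

We use the setting of~\cite{hkrss}.
The category $\cat{C}$ has finite products and coproducts, and a factorisation system $(\epi,\mono)$ of epis and monos.
The factorisation of $f$ is written $f=f^\triangleleft\circ f^\triangleright$.
The endofunctor $F$ preserves $\epi$ and has a free monad $T$.
We fix objects $I$ and $O$ and put $G=I+F(-)$, so that $TI$ is the initial $G$-algebra.
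The function $\log$ has base $2$.

\subsection{Abstract automata}

An \emph{automaton} $\aut=(Q,d,o)$ is an algebra $d\colon GQ\to Q$ with an output $o\colon Q\to O$.
Its \emph{language} is $\lang_\aut=o\circ\rch_\aut$, where $\rch_\aut\colon TI\to Q$ is the unique algebra morphism.
It is \emph{reachable} if $\rch_\aut\in\epi$.
It is \emph{minimal} if, in addition, every reachable automaton with the same language has a homomorphism into it.
The unknown \emph{target} is $\aut_\tg=(Q_\tg,d_\tg,o_\tg)$, with language $\lang$.

\subsection{Wrappers and runs}

The abstract form of an observation table is a \emph{wrapper} $\wrap=(\alpha\colon S\to Q_\tg,\ \beta\colon Q_\tg\to P)$.
We factorise $\beta\circ\alpha$ as $m_\wrap\circ e_\wrap$ through an object $H_\wrap$.
Say that $\alpha'$ \emph{extends} $\alpha$ if $\alpha^\triangleleft$ factors through $\alpha'^\triangleleft$, and that $\beta'$ \emph{refines} $\beta$ if $\beta^\triangleright$ factors through $\beta'^\triangleright$.

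\begin{definition}[Closedness and consistency~\cite{hkrss}]
A wrapper $\wrap'=(\alpha',\beta)$ is \emph{locally closed} w.r.t.\ $\alpha$ if $\alpha'$ extends $\alpha$ and $\beta\circ d_\tg\circ G\alpha$ factors through $m_{\wrap'}$.
A wrapper $\wrap'=(\alpha,\beta')$ is \emph{locally consistent} w.r.t.\ $\beta$ if $\beta'$ refines $\beta$, $o_\tg\circ\alpha$ factors through $e_{\wrap'}$, and $\beta\circ d_\tg\circ G\alpha$ factors through $Ge_{\wrap'}$.
Taking $\alpha'=\alpha$ and $\beta'=\beta$ defines \emph{closed} and \emph{consistent} wrappers.
\end{definition}

A closed and consistent wrapper induces a \emph{hypothesis} automaton on $H_\wrap$.
A coalgebra $\rho\colon S\to GS$ is \emph{recursive} if each algebra $d$ admits a unique $d^\rho$ with $d^\rho=d\circ Gd^\rho\circ\rho$.
Such a $\rho$ is a \emph{counterexample} for a hypothesis $(H,d,o)$ if $o\circ d^\rho\ne o_\tg\circ d_\tg^\rho$.

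A \emph{run} starts from the wrapper $(0\to Q_\tg,\ Q_\tg\to1)$.
Until the wrapper is closed and consistent and its hypothesis accepts $\lang$, it takes the first applicable step below.
\begin{enumerate}[leftmargin=*]
\item If the wrapper is not closed, pass to some $(\alpha',\beta)$ locally closed w.r.t.\ $\alpha$.
\item If it is not consistent, pass to some $(\alpha,\beta')$ locally consistent w.r.t.\ $\beta$.
\item Obtain a counterexample $\rho$, and pass to some $(\alpha',\beta)$ with $\alpha'^\triangleleft=[\alpha,d_\tg^\rho]^\triangleleft$.
\end{enumerate}
We call steps of the first two kinds \emph{repairs}.
The following facts are proved in~\cite[Sections~4 and~5]{hkrss} and the accompanying appendices, without any finiteness assumption.
\begin{description}
\item[(R1)] Every step strictly extends $\alpha$ or strictly refines $\beta$.
\item[(R2)] After a counterexample step, the wrapper is not both closed and consistent.
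\item[(R3)] If $\aut_\tg$ is minimal and $\alpha=d_\tg^\rho$ for a recursive $\rho$, then a correct hypothesis of $(\alpha,\beta)$ is minimal.
\end{description}

\section{Termination, quantified}\label{sec:abstract}

We first record what can be said in an arbitrary category.
An object is \emph{noetherian} if it has no infinite sequence of strictly larger subobjects and none of strictly finer quotients.
Write $X\prec Y$ if there is a non-invertible morphism $X\to Y$ in $\mono$ or $Y\to X$ in $\epi$.
The \emph{height} of $Y$ is the supremum of the lengths $j$ of chains $X_0\prec\dots\prec X_j=Y$.
Conditions of this kind were used for word-like automata in~\cite{us20,cps21}.

\begin{theorem}[Abstract termination]\label{thm:abstract}
\begin{enumerate}[leftmargin=*]
\item If $Q_\tg$ is noetherian, every run ends with a correct hypothesis. It is minimal under the conditions of (R3).
\item If $Q_\tg$ has finite height $h$, every run ends with a correct hypothesis after at most $h$ repairs and $h$ counterexamples. If $\aut_\tg$ is minimal, so is this hypothesis, with no condition on $\alpha$.
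\end{enumerate}
\end{theorem}

\begin{example}
The height of a finite set is its size, and that of a vector space is its dimension.
The space $\mathbb{Q}^2$ has infinitely many subspaces, so the termination theorem of~\cite{hkrss} does not cover it.
\end{example}

Runs do not record membership queries, which make up most of the cost of learning.
To count them we turn to $\cat{Set}$.

\section{Generalised Tree Automata}\label{sec:trees}

From now on $\cat{C}=\cat{Set}$, with surjections and injections.
The functor $F$ is \emph{strongly finitary}: it is finitary and preserves finite sets.
The sets $I$ and $O$ are finite, and $TI\ne\emptyset$.
We put $N(p)=|G\{1,\dots,p\}|$.

On non-empty sets, every set functor is naturally isomorphic to one that preserves inclusions and finite intersections~\cite[Section~III.4]{at90}.
All our automata are non-empty, so we may assume that $G$ has these two properties.\footnote{The replacement still has $G\emptyset\neq\emptyset$, since an element of the original $G\emptyset$ yields an element of $G\{0\}\cap G\{1\}$.}
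Each $z\in GX$ then has a \emph{support}, the least set $\supp z\subseteq X$ with $z\in G(\supp z)$.
It is finite.
The element $G\varphi(z)$ depends only on the restriction of $\varphi$ to $\supp z$, and
\begin{equation}\label{eq:supp}
\supp G\varphi(z)\subseteq\varphi(\supp z),\quad\text{with equality if $\varphi$ is injective on $\supp z$.}
\end{equation}
The \emph{arity} of $F$ is the supremum of the sizes of supports.

Elements of $TI$ are \emph{trees}, and $\iota\colon GTI\to TI$ is the structure map, which is a bijection.
The \emph{children} of $\iota z$ are the elements of $\supp z$.
Since $TI=\bigcup_jG^j\emptyset$, a tree has finitely many distinct subtrees, and they can be listed with children before parents.
Their number is the \emph{size} of the tree.

\begin{example}
The functor $A\times(-)$ gives word automata over $A$, polynomial functors give bottom-up tree automata, and the finite powerset functor $\fpow$ gives unordered tree automata.
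The functor $X\mapsto\{(x,y,z)\in X^3: |\{x,y,z\}|\le2\}$ is strongly finitary but does not preserve weak pullbacks.
The same holds for the free $\mathbb{F}_2$-vector space functor, which describes unordered trees whose equal siblings cancel in pairs.
\end{example}

\subsection{Contexts and equations}

A \emph{context} is an element $c\in T(I+\{\square\})$.
The hole $\square$ may occur any number of times.
We write $c[t]$ for the result of substituting $t$ for $\square$, and $c_\aut(x)$ for the value of $c$ in $\aut$ when $\square$ is assigned the state $x$.
Thus $\rch_\aut(c[t])=c_\aut(\rch_\aut(t))$.
The context $c$ \emph{separates} states $x,x'$ if $o(c_\aut(x))\ne o(c_\aut(x'))$, and it separates trees $t,t'$ if $\lang(c[t])\ne\lang(c[t'])$.
The usual Myhill--Nerode construction needs no weak pullbacks.

\begin{lemma}[Minimisation]\label{lem:min}
In a reachable automaton, the relation of not being separated by any context is a congruence.
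The quotient by it is minimal.
\end{lemma}

An \emph{equation} is a pair of elements of $T(I+X)$, with $X$ finite.
An automaton \emph{satisfies} it if both sides have the same value under every assignment $X\to Q$.
With equations we can describe the algebras of any finitary monad generated by finitely many operations, such as monoids, bimonoids or semirings.

\subsection{Queries}

Henceforth the target is minimal and has $n$ states, and $N=N(n)$.
A \emph{membership query} returns $\lang(t)$ for a tree $t$.
An \emph{equivalence query} submits a finite automaton $\hyp$.
The teacher accepts it if $\lang_\hyp=\lang$, and otherwise returns a tree $t$ with $\lang_\hyp(t)\ne\lang(t)$.
We call $t$ itself a counterexample, since its subtrees form one in the sense of Section~\ref{sec:prelim}.
The teacher's choice may depend on the whole interaction so far.
The learner \emph{succeeds} when an equivalence query is accepted.

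The next lemma extends an observation made for ranked trees in~\cite{ko26}.

\begin{lemma}[Violated equations]\label{lem:eq}
Suppose a finite minimal automaton violates a given equation that the target satisfies.
Then one membership query suffices to find a counterexample for it.
\end{lemma}

\section{Counterexamples of arbitrary size}\label{sec:counter}

Let $S$ be a finite set of trees and $d\colon GS\to S$ any map, and put $\hyp_d=(S,d,\lang|_S)$.
This automaton amounts to the guess that, for each $z\in GS$, the trees $\iota z$ and $d(z)$ reach the same state of the target.
A \emph{refutation} of $d$ is a pair $(z,c)$ such that the context $c$ separates $\iota z$ from $d(z)$.

To turn a counterexample into a refutation, we replace its subtrees one at a time by the states they reach, following~\cite{rs93,dh07}.

\begin{lemma}[Interpolation]\label{lem:hybrid}
Given $d$ and a tree $t$ of size $m$, one can construct without queries trees $u_0,\dots,u_m$, elements $z_1,\dots,z_m\in GS$ and contexts $c_1,\dots,c_m$ such that
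\[
u_0=t,\qquad u_m=\rch_{\hyp_d}(t),\qquad u_{j-1}=c_j[\iota z_j],\qquad u_j=c_j[d(z_j)].
\]
\end{lemma}

If $t$ is a counterexample for $\hyp_d$, then $\lang(u_0)\ne\lang(u_m)$.
Any $j$ with $\lang(u_{j-1})\ne\lang(u_j)$ gives a refutation, and binary search finds one with $O(\log m)$ queries.

We avoid the dependence on $m$ by letting all automata that agree with the answers so far vote on every $u_j$.
The outcome of the vote changes at some index $j$, and we query only $u_{j-1}$ and $u_j$.
Either this gives a refutation, or the vote was wrong and a constant fraction of the voters is eliminated.
The second case can occur only $O(N\log n)$ times during the entire learning process.

\begin{theorem}[Resolving counterexamples]\label{thm:resolve}
There is a procedure \textsc{Resolve}, not given $n$, that turns a counterexample for $\hyp_d$ into a refutation of $d$.
Any $K$ calls with the same target make at most
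\[
4K+4\,(N\log n+n\log|O|+n)
\]
membership queries in total.
\end{theorem}

\section{The Learning Algorithm}\label{sec:alg}

Fix a set $\Phi$ of equations that the target is known to satisfy.
Algorithm~\ref{alg:main} maintains finite sets $S$ of trees and $E$ of contexts.
The \emph{row} of a tree $t$ is the function $\row(t)\colon E\to O$ given by $e\mapsto\lang(e[t])$.
As in~\cite{rs93}, elements of $S$ always have distinct rows, so consistency never needs repair.
No table entry is queried twice.

\begin{algorithm}[t]
\caption{Learning generalised tree automata modulo $\Phi$}\label{alg:main}
\begin{algorithmic}[1]
\State $S\gets\emptyset$; $E\gets\{\square\}$
\Loop
  \While{some $z\in GS$ has $\row(\iota z)\notin\row(S)$}\label{line:close}
    \State $S\gets S\cup\{\iota z\}$
  \EndWhile
  \State define $d\colon GS\to S$ by $\row(d(z))=\row(\iota z)$\label{line:hyp}
  \State $\hyp\gets$ the minimal automaton for the language of $\hyp_d$
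  \If{$\hyp$ violates an equation in $\Phi$}
    \State $t\gets$ a counterexample from Lemma~\ref{lem:eq}
  \Else
    \State submit $\hyp$, and \Return $\hyp$ if it is accepted
    \State $t\gets$ the teacher's counterexample
  \EndIf
  \State $(z,c)\gets\textsc{Resolve}(d,t)$; $E\gets E\cup\{c\}$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Termination and query complexity]\label{thm:main}
Let $F$ be strongly finitary and let $\Phi$ be any set of equations satisfied by the target.
Against every teacher, Algorithm~\ref{alg:main} returns the minimal automaton for $\lang$ after at most $n$ equivalence queries and
\[
nN+4N\log n+4n\log|O|+9n
\]
membership queries.
Every submitted automaton is minimal, has at most $n$ states, and satisfies $\Phi$.
\end{theorem}

Reachability of the target gives $N\ge n$, so for fixed $O$ the bound is $nN+O(N\log n)$.
The learner is computable when $F$ is computable on finite sets and $\Phi$ is finite.
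For infinite $\Phi$, it needs a procedure that checks whether a finite automaton satisfies $\Phi$ and otherwise produces a violated equation.

\section{Optimality}\label{sec:lower}

In this section and the next, $O=\{0,1\}$ and $\Phi=\emptyset$.
We assume that $TI$ is infinite, as otherwise there are only finitely many languages.
If $F$ has finite arity $r$, counting elements by their support gives $N(n)=\Theta(n^r)$.
If $r=1$, then~\eqref{eq:supp} gives $GX\cong B+A\times X$ with $B=G\emptyset$ and $A=G1\setminus G\emptyset$.
In that case our automata are word automata over $A$, with initial states indexed by $B$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $F$ have finite arity $r$, where either $r\ge2$, or $r=1$ and $k=|A|\ge2$.
For every integer $\lambda\ge1$ there is $\gamma>0$ such that the following holds for all large $n$.
Suppose a randomised learner, which may be given $n$, submits only automata with at most $n^\lambda$ states.
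Suppose also that, for every target with at most $n$ states and every teacher, it succeeds within $K$ queries with probability at least $1/2$.
Then $K\ge\gamma\,nN(n)$.

For $r=1$ we have $K\ge\gamma'kn^2$, where $\gamma'>0$ and the threshold on $n$ depend only on $\lambda$.
\end{theorem}

\begin{corollary}[Query complexity]
With hypotheses of polynomial size, the optimal total number of queries is $\Theta(kn^2)$ for deterministic automata over $k\ge2$ letters, and $\Theta(n^{r+1})$ for every functor of finite arity $r\ge2$.
Algorithm~\ref{alg:main} attains both bounds.
\end{corollary}

Some limit on the hypotheses is necessary.
The halving algorithm~\cite{littlestone} submits the majority vote of all remaining $n$-state automata, as a product automaton, and needs only $O(N\log n)$ queries.
The limit is mild, since the counterexamples in our proof have size $O(n)$.
The bound thus applies to every polynomial-time learner that writes its hypotheses out explicitly.
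The case $k=1$ must also be excluded, because there the $O(n)$ words of length below $2n$ determine the target.

The idea of the proof is to hide a value from a set of size $\Theta(n)$ in each of $\Theta(N)$ transitions.
A query should rule out only a constant number of possibilities.
The obstacle is that a hypothesis could send all unknown transitions to a new state that imitates a typical value, forcing the teacher to give away a real one.
We prevent this by making the typical behaviour an equality test on long strings.
A single state approximates this test by hashing, but no small automaton performs it exactly.

\subsection{Hidden values}

Fix $\ell\ge1$, put $D=3^\ell$, and let $q\ge8D$ be a prime with $q\equiv2\pmod3$.
Cubing is then a permutation of $\Fq$.
For tuples over $\Fq$ define polynomials by
\[
h_{()}(x)=x,\qquad h_{(i_1,\dots,i_j)}(x)=\bigl(h_{(i_1,\dots,i_{j-1})}(x)+i_j\bigr)^3 .
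\]

\begin{lemma}[Hashing]\label{lem:hash}
Each $h_\bi$ permutes $\Fq$.
For distinct $\bi,\bj\in\Fq^\ell$, the equation $h_\bi(x)=h_\bj(x)$ has at most $D$ solutions.
\end{lemma}

Let $V$ be a finite set of \emph{variables}, partitioned into blocks of size at most $q/2$.
A \emph{secret} is a map $\sigma\colon V\to\Fq$ that is injective on each block.
A \emph{test} is a tuple $(v,\bi,w,\bj)$ with $v,w\in V$ and $\bi,\bj\in\Fq^\ell$.
The secret $\sigma$ \emph{passes} it if $h_\bi(\sigma(v))=h_\bj(\sigma(w))$.

\begin{definition}[Realising the tests]
A family of automata $\aut_\sigma$, indexed by the secrets, \emph{realises the tests} if:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item for each tree $t$, either no $\aut_\sigma$ accepts $t$, or there is a test such that, for all $\sigma$, $\aut_\sigma$ accepts $t$ iff $\sigma$ passes it;
\item there are trees $u_{v,\bi}$ and contexts $c_{w,\bj}$ such that, for all $\sigma$, $\aut_\sigma$ accepts $c_{w,\bj}[u_{v,\bi}]$ iff $\sigma$ passes $(v,\bi,w,\bj)$.
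\end{enumerate}
\end{definition}

\begin{lemma}[Adversary]\label{lem:adversary}
Let $(\aut_\sigma)$ realise the tests.
Suppose a learner submits only automata with fewer than $q^\ell$ states, and succeeds within $K$ queries with probability at least $1/2$ for every $\aut_\sigma$ and every teacher.
Then $K\ge q|V|/(48D)$.
\end{lemma}

\subsection{Hard automata}

It remains to realise the tests with many variables and few states.

\begin{proposition}[Words]\label{prop:words}
If $r=1$ and $k\ge2$, the tests can be realised with $|V|=(k-1)\lfloor q/2\rfloor$ and $(2\ell+3)q+1$ states.
\end{proposition}

\begin{proposition}[Trees]\label{prop:trees}
If $2\le r<\infty$ and $p\ge q+r$, the tests can be realised with $|V|\ge\binom{p}{r}-p$ and $p+(\ell+3)q+1$ states.
\end{proposition}

\section{Unordered Tree Automata}\label{sec:unordered}

It is natural to expect that $\Theta(nN)$ is the query complexity for functors of infinite arity too.
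We show that this is false.
The following weaker lower bound does hold in general.

\begin{proposition}[General lower bound]\label{prop:vc}
If the arity of $F$ is at least $2$, possibly infinite, then every deterministic learner needs $\Omega(N(n)\log n)$ queries on some target with at most $n$ states, whatever hypotheses it uses.
\end{proposition}

\begin{theorem}[Unordered trees]\label{thm:unordered}
For $F=\fpow$ there is a deterministic learner, not given $n$, that returns the minimal automaton after $O(2^n\log n)$ queries and submits only automata with at most $n$ states.
By Proposition~\ref{prop:vc}, this is optimal.
\end{theorem}

The saving comes from idempotence.
The context $\iota(U\cup\{\square\})$ gives the same tree for all elements of $U$.
Either some context built from it splits a given set of states fairly evenly, or almost all transitions can be predicted from the remaining ones.
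Even splits let us identify the target of a transition with $O(\log n)$ queries in place of $n$.

\section{Related work}\label{sec:related}

Our starting point is~\cite{hkrss}, from which we take wrappers, runs, generalised tree automata and contexts.
Urbat and Schr\"oder~\cite{us20} prove termination and step bounds from chain conditions for automata whose functor has a right adjoint.
Colcombet, Petri\c{s}an and Stabile~\cite{cps21} use chain conditions for word automata seen as functors.
Theorem~\ref{thm:abstract} brings this idea to the algorithm of~\cite{hkrss}, and its first part is immediate from their lemmas.
A recent paper on tree automata in monoidal categories~\cite{monoidal}, which we know only by its title, may be related to that theorem.

For words, the bound $O(kn^2+n\log m)$ is due to Rivest and Schapire~\cite{rs93}, and Wi{\ss}mann~\cite{wissmann} has formally verified it for $L^\#$~\cite{lsharp}.
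Drewes and H\"ogberg~\cite{dh07} analyse tree counterexamples by replacing subtrees.
Chase and Freitag~\cite{cf20} obtain a bound independent of $m$, namely $O(n\log n)$ equivalence queries and $O(n^3\log n)$ membership queries over two letters.
Theorem~\ref{thm:main} lowers these to $n$ and $O(n^2)$.
Voting among the remaining candidates is the idea behind the halving and weighted majority algorithms~\cite{littlestone,lw94}, and it is used to select membership queries in~\cite{hprw}.
We apply it only to locate the break in a counterexample.

Balc\'azar, D\'iaz, Gavald\`a and Watanabe~\cite{bdgw} prove lower bounds that trade one type of query against the other, and Kruger, Garhewal and Vaandrager~\cite{kgv} improve them.
These bounds apply to arbitrary learners.
Because of the halving algorithm, no bound of that generality can force more than $O(kn\log n)$ queries in total.
Hiding one of $\Theta(n)$ values in each transition is an idea from this line of work.
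Exploiting the fact that small hypotheses cannot express a majority is Angluin's method of approximate fingerprints~\cite{angluin90}, and testing equality by evaluating polynomials is a standard technique.
Proposition~\ref{prop:vc} rests on the bound of Maass and Tur\'an~\cite{mt92} in terms of VC dimension, which for word automata was determined in~\cite{it97}.

Hypotheses that satisfy non-flat equations were obtained for bimonoids in~\cite{pomset}.
Kopystia\'nski and Otop~\cite{ko26} extract counterexamples from violated rewrite rules over a ranked alphabet.
Lemma~\ref{lem:eq} is their argument, which Lemma~\ref{lem:min} makes available for all our functors.

\section{Future Work}\label{sec:future}

The procedure \textsc{Resolve} enumerates automata.
Binary search avoids this and gives $nN+O(n\log m)$ queries, which is still optimal in the cases of Theorem~\ref{thm:lower} as long as $m\le2^{O(N)}$.
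We do not know whether a polynomial-time learner can achieve $O(nN)$ queries for all $m$.

For functors of infinite arity, we have placed the deterministic query complexity between $N\log n$ and $nN$, and determined it only for $\fpow$.
Does the lower end hold whenever such a functor preserves weak pullbacks?
Equations can also make learning cheaper, and it would be useful to have optimal bounds for a given set $\Phi$.

\appendix

\section{Proofs for Section~\ref{sec:abstract}}

\begin{proof}[of Theorem~\ref{thm:abstract}]
(1) By (R1), an infinite run would give an infinite sequence of strictly larger subobjects or of strictly finer quotients.
So every run ends, and by definition it ends with a correct hypothesis.
Minimality is (R3).

(2) Consider a step from $\wrap=(\alpha,\beta)$ to $\wrap'=(\alpha',\beta)$.
The morphism $m_\wrap$ is the $\mono$-part of $\beta\circ\alpha^\triangleleft$.
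This composite factors through $\beta\circ\alpha'^\triangleleft$, and hence through $m_{\wrap'}$.
Diagonal fill-in gives $j\colon H_\wrap\to H_{\wrap'}$ with $m_{\wrap'}\circ j=m_\wrap$, and $j\in\mono$ by cancellation.
If the step is a repair, $j$ is not invertible.
Otherwise $\beta\circ d_\tg\circ G\alpha$, which factors through $m_{\wrap'}$, would factor through $m_\wrap$, and $\wrap$ would be closed.

Dually, a step to $\wrap'=(\alpha,\beta')$ gives $j\colon H_{\wrap'}\to H_\wrap$ in $\epi$ with $j\circ e_{\wrap'}=e_\wrap$.
If $j$ were invertible, local consistency of $\wrap'$ would make $\wrap$ consistent.

Write $X\preceq Y$ if $X\prec Y$ or $X\cong Y$.
We have shown that $H_\wrap\preceq H_{\wrap'}$ at every step and $H_\wrap\prec H_{\wrap'}$ at every repair.
Moreover $H_\wrap\preceq X\preceq Q_\tg$, where $X$ is the domain of $\alpha^\triangleleft$.
So there are at most $h$ repairs.
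By (R2) each counterexample step is followed by a repair, so there are at most $h$ of those too.

Now let $\aut_\tg$ be minimal and let $\wrap$ be the last wrapper.
Factorise the reachability map of its hypothesis as $TI\to R\to H_\wrap$.
Since $G$ preserves $\epi$, the object $R$ carries a reachable automaton for $\lang$, and $R\to H_\wrap$ is a homomorphism in $\mono$.
Minimality gives a homomorphism $R\to Q_\tg$.
It lies in $\epi$ because both reachability maps do.
Hence
\[
Q_\tg\preceq R\preceq H_\wrap\preceq X\preceq Q_\tg .
\]
If any of the four morphisms involved were non-invertible, repeating this cycle would give chains of unbounded length.
So all four are invertible, and the hypothesis is isomorphic to $\aut_\tg$ as an automaton.\qed
\end{proof}

\section{Proofs for Section~\ref{sec:trees}}

\begin{proof}[of Lemma~\ref{lem:min}]
Let $\aut=(Q,d,o)$ be reachable, and write $\sim$ for the relation.
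Let $\pi\colon Q\to Q/{\sim}$ be the quotient map, $s$ a section of it, and $\varphi=s\circ\pi$.
Since contexts compose, $x\sim x'$ implies $c_\aut(x)\sim c_\aut(x')$ for every context $c$.

Take $z\in GQ$ with support $\{x_1,\dots,x_j\}$.
Let $\varphi_i\colon\supp z\to Q$ agree with $\varphi$ on $x_1,\dots,x_i$ and fix the other elements.
Form a context $c$ from $z$ by replacing $x_i$ with $\square$, and each other $x\in\supp z$ with a tree reaching $\varphi_i(x)$.
Then
\[
d(G\varphi_{i-1}(z))=c_\aut(x_i)\sim c_\aut(\varphi(x_i))=d(G\varphi_i(z)).
\]
Chaining these for $i=1,\dots,j$ gives $\pi\circ d=(\pi\circ d\circ Gs)\circ G\pi$.
So $\pi\circ d\circ Gs$ is an algebra on $Q/{\sim}$ for which $\pi$ is a morphism.
The output factors through $\pi$ because $\square$ is a context.

Let $\aut'$ be reachable with the same language.
Two trees that reach the same state of $\aut'$ reach related states of $\aut$.
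So $\pi\circ\rch_\aut$ factors through $\rch_{\aut'}$.
The induced map is a homomorphism, because $\rch_{\aut'}$ and $G\rch_{\aut'}$ are surjective.\qed
\end{proof}

For finite $Q$ this construction is effective, since the maps $c_\aut$ form the least subalgebra of the finite algebra $Q^Q$ that contains the identity.

\begin{proof}[of Lemma~\ref{lem:eq}]
Let $\hyp$ be the automaton.
Take an assignment under which the two sides of the equation differ, and replace each variable by a tree reaching its assigned state.
This gives trees $u,u'$ that reach different states of $\hyp$ and the same state of the target.
By Lemma~\ref{lem:min} there is a context $c$ with $\lang_\hyp(c[u])\ne\lang_\hyp(c[u'])$.
One query reveals the common value $\lang(c[u])=\lang(c[u'])$, and $\hyp$ is wrong on at least one of the two trees.\qed
\end{proof}

\section{Proofs for Section~\ref{sec:counter}}

\begin{proof}[of Lemma~\ref{lem:hybrid}]
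List the subtrees of $t$ as $t_1,\dots,t_m=t$, so that $t_i=\iota y_i$ with $y_i\in G\{t_1,\dots,t_{i-1}\}$.
Put $f=\rch_{\hyp_d}$ and $z_j=Gf(y_j)$, so that $d(z_j)=f(t_j)$.
We also write $\iota$ for the $G$-algebra structure on contexts.
By recursion on $i$, define trees $\theta_j(t_i)$ for $0\le j\le m$ and contexts $\psi_j(t_i)$ for $1\le j\le m$:
\[
\theta_j(t_i)=\begin{cases}f(t_i)&i\le j,\\ \iota(G\theta_j(y_i))&i>j,\end{cases}
\qquad
\psi_j(t_i)=\begin{cases}f(t_i)&i<j,\\ \square&i=j,\\ \iota(G\psi_j(y_i))&i>j.\end{cases}
\]
Let $u_j=\theta_j(t)$ and $c_j=\psi_j(t)$.
Then $u_0=t$ and $u_m=f(t)$.
We have $\theta_{j-1}(t_j)=\iota z_j$ and $\theta_j(t_j)=d(z_j)$.
Since substitution is an algebra morphism, induction on $i$ gives
\[
\psi_j(t_i)[\iota z_j]=\theta_{j-1}(t_i),\qquad\psi_j(t_i)[d(z_j)]=\theta_j(t_i).
\]
The case $i=m$ is the claim.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:resolve}]
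For $p\ge1$, give each automaton on $\{1,\dots,p\}$ the weight $2^{-p}p^{-N(p)}|O|^{-p}$.
The automata on this set then weigh $2^{-p}$ in total.
A \emph{candidate} is such an automaton, for any $p$, that agrees with all answers to membership queries so far.
Let $W$ be the total weight of the candidates, and $W_P$ the weight of those with at most $P$ states.
A copy of the target is always a candidate, so
\begin{equation}\label{eq:weight}
2^{-n}n^{-N}|O|^{-n}\le W\le1 .
\end{equation}

The procedure applies Lemma~\ref{lem:hybrid}, queries $u_0$ and $u_m$, and repeats the following.
\begin{enumerate}[leftmargin=*]
\item Find $P$ with $2^{-P}\le W_P/3$. It exists because $W_P\to W>0$.
\item For each $j$, let $b_j\in O$ be an output on $u_j$ of greatest total weight among the candidates with at most $P$ states.
\item We have $b_0=\lang(u_0)\ne\lang(u_m)=b_m$. Choose $j$ with $b_{j-1}\ne b_j$, and query $u_{j-1}$ and $u_j$. If the answers differ, return $(z_j,c_j)$.
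\end{enumerate}
A returned pair is a refutation by Lemma~\ref{lem:hybrid}.
If an iteration does not return, then $\lang(u_i)\ne b_i$ for one of the two queried trees $u_i$.
The candidates with at most $P$ states that output $\lang(u_i)$ on it weigh at most $W_P/2$.
Since $W-W_P\le2^{-P}\le W/3$, the new total weight is at most
\[
\frac{W_P}{2}+(W-W_P)=\frac W2+\frac{W-W_P}{2}\le\frac{2W}{3}.
\]
By~\eqref{eq:weight} and $\log(3/2)>1/2$, at most $2(N\log n+n\log|O|+n)$ iterations fail to return, over all calls together.
Each costs two queries.
Each call makes four further queries, two at the start and two in its last iteration.\qed
\end{proof}

\section{Proofs for Section~\ref{sec:alg}}

\begin{proof}[of Theorem~\ref{thm:main}]
A tree enters $S$ only if its row is new, and enlarging $E$ keeps distinct rows distinct.
So the trees in $S$ reach distinct states of the target, and $|S|\le n$.
Hence the loop at line~\ref{line:close} ends and $d$ is well defined.
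After the first execution of this loop $S$ is non-empty, because $G\emptyset\ne\emptyset$.

Consider a round that does not return.
Its tree $t$ is a counterexample for $\hyp$, and so for $\hyp_d$.
Let $(z,c)$ be the refutation.
The old set $E$ separates $\iota z$ from every element of $S$ except $d(z)$, and $c$ separates it from $d(z)$.
So the row of $\iota z$ is new after $c$ is added, and $S$ grows in the next round.
It follows that there are at most $n$ rounds, and that $|E|\le n$.
Each round makes at most one equivalence query.
The algorithm returns only an accepted automaton.
By construction, each submitted automaton is minimal, satisfies $\Phi$, and has at most $|S|$ states.

Every table entry has the form $\lang(e[\iota z])$ with $e\in E$ and $z\in GS$, for the final $S$ and $E$.
These cost at most $nN$ queries.
Lemma~\ref{lem:eq} costs at most $n$ queries in all.
By Theorem~\ref{thm:resolve}, the calls to \textsc{Resolve} cost at most $4N\log n+4n\log|O|+8n$.\qed
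\end{proof}

\section{Proofs for Section~\ref{sec:lower}}

\begin{proof}[of Lemma~\ref{lem:hash}]
Each $h_\bi$ is a composite of permutations.
For $\bi$ of length $j$ it is a monic polynomial of degree $3^j$.
We show by induction on $j\ge1$ that $h_\bi-h_\bj$ is non-constant for distinct tuples of length $j$.
Write $h_\bi=f^3$ and $h_\bj=g^3$ as in the definition, so that
\[
h_\bi-h_\bj=(f-g)(f^2+fg+g^2).
\]
If the tuples differ before their last entry, the first factor is non-constant by induction.
Otherwise it is a non-zero constant.
The second factor has positive degree, as its leading coefficient is $3\ne0$.
So the product is non-constant, and for $j=\ell$ it has at most $D$ roots.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:adversary}]
Choose the secret $\sigma$ uniformly at random.
Put $\varepsilon=4D/q\le1/2$ and $\theta=\lceil1/\varepsilon\rceil$.

\smallskip\noindent\emph{The teacher.}
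The teacher keeps a \emph{record}, consisting of some \emph{revealed} variables with their values and a list of failed tests.
It is initially empty.
A test $(v,\bi,w,\bj)$ is \emph{open} if $(v,\bi)\ne(w,\bj)$ and at least one of $v,w$ is unrevealed.
The outcome of any other test is determined by the record.

To \emph{probe} an open test, the teacher evaluates it on $\sigma$.
If $\sigma$ passes, the variables of the test are revealed.
If $\sigma$ fails, the test is added to the list, and every variable that now occurs in $\theta$ listed tests is revealed.

By (a), a membership query can be answered from the record after at most one probe.
On an equivalence query $\hyp$, the teacher repeats the following while there is an unrevealed variable $v$, making all choices in a fixed order.
Since $\hyp$ has fewer than $q^\ell$ states, there are $\bi\ne\bj$ such that $u_{v,\bi}$ and $u_{v,\bj}$ reach the same state of $\hyp$.
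So $\hyp$ gives the same output on
\[
t=c_{v,\bj}[u_{v,\bj}]\qquad\text{and}\qquad t'=c_{v,\bj}[u_{v,\bi}].
\]
If $\hyp$ rejects both, the teacher returns $t$, which $\aut_\sigma$ accepts by (b).
Otherwise it probes $(v,\bi,v,\bj)$.
If this test fails, it returns $t'$, which $\aut_\sigma$ rejects.
If the test is passed, $v$ has been revealed and the loop continues.
Once all variables are revealed, the teacher answers in any correct way.
Thus all answers are correct, and the learner cannot succeed before all variables are revealed.

\smallskip\noindent\emph{Probes rarely pass.}
Fix the learner's random choices.
The secrets that produce a given history of queries and probes are exactly those that agree with the record.
So, conditioned on the history, $\sigma$ is uniform on these secrets.

Consider the next probe, and let $v$ be an unrevealed variable in it.
Condition also on the values of all other variables.
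By Lemma~\ref{lem:hash}, an open test that mentions $v$ is passed for at most $D$ values of $\sigma(v)$.
Fewer than $1/\varepsilon$ listed tests mention $v$, so together they exclude fewer than $D/\varepsilon=q/4$ values.
Injectivity on the block of $v$ excludes fewer than $q/2$ values.
Hence $\sigma(v)$ is uniform on at least $q/4$ values, and the probe passes with conditional probability at most $\varepsilon$.

\smallskip\noindent\emph{Counting revealed variables.}
Within one query, probing stops at the first failure.
The expected number of passed probes per query is therefore at most $\sum_{j\ge1}\varepsilon^j\le2\varepsilon$, and each reveals at most two variables.
After $K$ queries at most $K$ tests are listed, so at most $2K/\theta\le2\varepsilon K$ variables have reached the threshold $\theta$.
The expected number of revealed variables is thus at most $6\varepsilon K$.
This remains true after averaging over the learner's random choices.
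By assumption, all variables are revealed with probability at least $1/2$.
So $|V|/2\le6\varepsilon K=24DK/q$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:words}]
Fix $a\in A$ and a set $X\subseteq\Fq$ of size $\lfloor q/2\rfloor$.
Let $V=(A\setminus\{a\})\times X$, with blocks $\{b\}\times X$.
The automaton $\aut_\sigma$ has a sink and states $(j,x)$, where $0\le j\le2\ell+2$ and $x\in\Fq$.
All initial states are $(0,0)$, and the only accepting state is $(2\ell+2,0)$.
The letter $a$ sends $(j,x)$ to $(j,x+1)$, except that it fixes the states with $j=\ell+1$.
A letter $b\ne a$ sends $(j,x)$ to $(j+1,x')$, where
\[
x'=\begin{cases}
\sigma(b,x)&\text{if }j=0\text{ and }x\in X,\\
x^3&\text{if }1\le j\le\ell,\\
\text{the cube root of }x&\text{if }\ell+1\le j\le2\ell,\\
\text{the }y\in X\text{ with }\sigma(b,y)=x&\text{if }j=2\ell+1\text{ and such a $y$ exists.}
\end{cases}
\]
In all other cases it leads to the sink.
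The last clause is unambiguous because $\sigma$ is injective on blocks.

A word is rejected unless it has exactly $2\ell+2$ letters other than $a$.
Reading exponents modulo $q$, a word with that many has the form
\[
\underbrace{a^{x}\,b_0\,a^{i_1}b_1\cdots a^{i_\ell}b_\ell}_{u}\ a^{e}\
\underbrace{b_{\ell+1}a^{-j_\ell}\cdots b_{2\ell}\,a^{-j_1}\,b_{2\ell+1}\,a^{-y}}_{u'} .
\]
It is rejected for all $\sigma$ unless $x,y\in X$.
In that case put $v=(b_0,x)$ and $w=(b_{2\ell+1},y)$.
The prefix $u$ leads to $(\ell+1,h_\bi(\sigma(v)))$.
Just before $b_{2\ell+1}$, the state is $(2\ell+1,h_\bj^{-1}(h_\bi(\sigma(v))))$.
The word is accepted iff the second component equals $\sigma(w)$, that is, iff $\sigma$ passes $(v,\bi,w,\bj)$.
This proves (a).
For (b), fix $b_1,\dots,b_{2\ell}$ arbitrarily, and take $u_{v,\bi}=u$ and $c_{w,\bj}=\square\,u'$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:trees}]
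Since $TI$ is infinite, there is a subtree-closed set $S$ of exactly $p$ trees.
Choose distinct elements $b_3,\dots,b_r$ and $a_i$ ($i\in\Fq$) of $S$, and put $P=\{b_3,\dots,b_r\}$.
Let
\[
V=\{z\in GS:|\supp z|=r,\ \iota z\notin S\},
\]
with singleton blocks.
By~\eqref{eq:supp}, every $r$-element subset of $S$ is a support, so $|V|\ge\binom pr-p$.

The state set is the disjoint union $Q=S+(\Lambda\times\Fq)+\{\bot\}$, where $\Lambda=\{0,\dots,\ell+2\}$.
The only accepting state is $(\ell+2,0)$.
Let $\kappa\colon Q\to Q_0=S+\Lambda+\{\bot\}$ forget the component in $\Fq$.
For $z\in GQ$, define
\[
d_\sigma(z)=\left\{\begin{array}{l@{\quad}l@{\quad}l}
\iota(G\kappa(z))&\text{if }G\kappa(z)\in GS\text{ and }\iota(G\kappa(z))\in S,&\text{(i)}\\
(0,\sigma(z))&\text{if }z\in V,&\text{(ii)}\\
(j+1,(x+i)^3)&\text{if }\supp z=P\cup\{(j,x),a_i\}\text{ and }j<\ell,&\text{(iii)}\\
(\ell+1,x)&\text{if }\supp z=P\cup\{(\ell,x),a_0\},&\text{(iv)}\\
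(\ell+2,x-y)&\text{if }\supp z=P\cup\{(\ell,x),(\ell+1,y)\},&\text{(v)}\\
\bot&\text{otherwise.}&
\end{array}\right.
\]
In cases (ii)--(v), $\kappa$ is injective on the $r$-element set $\supp z$, so $\supp G\kappa(z)=\kappa(\supp z)$.
Together with $G\kappa(z)=z$ for $z\in V$, this shows that the cases are disjoint.

We claim that $G\kappa(z)$ determines both the case and $\kappa(d_\sigma(z))$.
This is clear for (i).
Suppose $z$ falls under one of (ii)--(v) and $G\kappa(z')=G\kappa(z)$.
By~\eqref{eq:supp}, $\kappa(\supp z')$ contains the $r$-element set $\kappa(\supp z)$.
As $F$ has arity $r$, the map $\kappa$ sends $\supp z'$ bijectively onto $\kappa(\supp z)$.
In case (ii) this gives $z'\in GS$ and hence $z'=z$.
In cases (iii)--(v) it puts $z'$ in the same case, with the same $j$ in (iii).
The last case follows by elimination, which proves the claim.

Hence $\kappa$ is a morphism onto an algebra on $Q_0$ that does not depend on $\sigma$.
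Writing $\rch_\sigma$ for the reachability map of $\aut_\sigma$, the map $\tau=\kappa\circ\rch_\sigma$ is therefore independent of $\sigma$.

Let $t=\iota y$ be a tree with $\tau(t)\in\Lambda$.
Then $z=G\rch_\sigma(y)$ falls under one of (ii)--(v), so $G\tau(y)=G\kappa(z)$ has a support of size $r$.
Thus $t$ has exactly $r$ children, $\tau$ is injective on them, and $\supp z$ consists of the states they reach.
The case, and the role of each child in it, are determined by $\tau$.
By induction on $j\le\ell$, if $\tau(t)=j$ then there are $v\in V$ and $\bi\in\Fq^j$ with
\[
\rch_\sigma(t)=(j,h_\bi(\sigma(v)))\qquad\text{for all }\sigma.
\]
The base case takes $v=G\tau(y)$, and the step is (iii).
By (iv) and (v), if $\tau(t)=\ell+2$ then there is a test $(v,\bi,w,\bj)$ with
\[
\rch_\sigma(t)=\bigl(\ell+2,\ h_\bi(\sigma(v))-h_\bj(\sigma(w))\bigr)\qquad\text{for all }\sigma.
\]
All other trees are rejected for every $\sigma$.
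This proves (a).

For (b), fix $g\in G\{1,\dots,r\}$ with full support.
For trees or contexts $t,t'$, put $g(t,t')=\iota(G\varphi(g))$, where $\varphi$ sends $1,\dots,r$ to $t,t',b_3,\dots,b_r$.
By (i) and induction, each tree in $S$ reaches itself.
Define
\[
u_{v,()}=\iota v,\quad u_{v,(i_1,\dots,i_j)}=g(u_{v,(i_1,\dots,i_{j-1})},a_{i_j}),\quad c_{w,\bj}=g(\square,g(u_{w,\bj},a_0)).
\]
By (ii)--(v), the tree $c_{w,\bj}[u_{v,\bi}]$ reaches $(\ell+2,h_\bi(\sigma(v))-h_\bj(\sigma(w)))$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Put $\ell=\lambda+1$.
By the prime number theorem for arithmetic progressions, for large $n$ there is a prime $q\equiv2\pmod3$ with
\[
\frac{n}{8(\ell+3)}\le q\le\frac{n}{4(\ell+3)}.
\]
For large $n$ we also have $q\ge8D$ and $q^\ell>n^\lambda$.
If $r=1$, apply Proposition~\ref{prop:words}.
If $r\ge2$, apply Proposition~\ref{prop:trees} with $p=\lfloor n/2\rfloor$.
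In both cases the automata, and hence their minimisations, have at most $n$ states.
Lemma~\ref{lem:adversary} gives $K\ge q|V|/(48\cdot3^\ell)$.
For $r=1$ we have $|V|\ge kq/6$, so $K\ge\gamma'kn^2$ with $\gamma'$ depending only on $\lambda$.
For $r\ge2$ we have $|V|=\Omega(n^r)$.
Since $N(n)=\Theta(n^r)$, the theorem follows.\qed
\end{proof}

\section{Proofs for Section~\ref{sec:unordered}}

\begin{proof}[of Proposition~\ref{prop:vc}]
Maass and Tur\'an~\cite{mt92} prove the following.
If a finite class of concepts induces all $2^\Delta$ labellings on some $\Delta$ points, then every deterministic learner with membership queries and unrestricted equivalence queries needs $\Omega(\Delta)$ queries in the worst case.
We construct such a class with $\Delta=\Omega(N(n)\log n)$.

Fix $r\ge2$ and $g\in G\{1,\dots,r\}$ with full support.
Let $n$ be large and let $S$ be a subtree-closed set of $n$ trees.
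Choose $P=\{b_3,\dots,b_r\}\subseteq S$ and define $g(t,t')$ as in the proof of Proposition~\ref{prop:trees}.
Split $S\setminus P$ into sets $X_0,Y_0$ of size at least $n/3$.
For $(x,y)\in X_0\times Y_0$, the element $z_{x,y}=\iota^{-1}(g(x,y))\in GS$ has support $P\cup\{x,y\}$, so these elements are distinct.
Call $(x,y)$ \emph{bad} if $g(x,y)\in S$.
There are at most $n$ bad pairs.

Let $j=\lfloor\log(n/4)\rfloor$.
By averaging, there are distinct $y_1,\dots,y_j\in Y_0$ that occur in at most $3j$ bad pairs altogether.
Since $2^j\le n/3-3j$, there is a set $X\subseteq X_0$ of size $2^j$ that forms no bad pair with them.
Identify $X$ with $\{0,1\}^j$.
Let $Z$ consist of those $z\in GS$ with $\iota z\notin S$ that are not of the form $z_{x,y_i}$ with $x\in X$.
Since $N(n)\ge\binom nr$, we have $|Z|\ge N(n)-n-jn\ge N(n)/2$.

Fix distinct $s_0,s_1\in S$.
For each $f\colon Z\to X$, define an automaton on $S$ whose only accepting state is $s_1$, by
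\[
d(z)=\iota z\ \text{ if }\iota z\in S,\qquad d(z_{x,y_i})=s_{x_i}\ \text{ if }x\in X,\qquad d(z)=f(z)\ \text{ if }z\in Z.
\]
Each tree in $S$ reaches itself.
So, for $z\in Z$, the tree $g(\iota z,y_i)$ is accepted iff the $i$th bit of $f(z)$ is $1$.
All labellings of these $j|Z|$ trees therefore occur.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:unordered}]
The learner works in phases.
At the start of phase $p$ it has a set $S$ of $p$ trees, and a set $E$ of at most $p$ contexts on which their rows are distinct.
It queries these rows.
Initially $S=\{\iota\emptyset\}$ and $E=\{\square\}$.
A phase ends when a hypothesis is accepted or a tree is added to $S$, so there are at most $n$ phases.
All hypotheses have the form $\hyp_d$ with $d\colon GS\to S$, and so have at most $n$ states.
An accepted one is minimal, since its reachable part maps onto the $n$-state target.

\smallskip\noindent\emph{Splitting a large set.}
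Let $C\subseteq S$ with $|C|>1+16\ln p$.
We show how either to end the phase, or to find a context $c$ such that $s\mapsto\lang(c[s])$ takes each value on at least $|C|/8$ elements of $C$.
This will cost one equivalence query, at most one call to \textsc{Resolve}, and $O(2^p/p+p^3)$ further membership queries.

Call $U\subseteq S$ \emph{central} if $|C|/4\le|U\cap C|\le3|C|/4$.
By Hoeffding's inequality, the fraction of subsets that are not central is at most $2\exp(-|C|/8)\le2/p^2$.
If $z\in GS$ is a leaf symbol or a non-central set, query the row of $\iota z$ and put $\pred(z)=\row(\iota z)$.
This takes $O(p+2^p/p)$ queries.
For central $U$, in order of decreasing size, and for $e\in E$, define
\[
\pred(U)(e)=\text{a most frequent value of }\pred(U\cup\{s\})(e)\text{ over }s\in C\setminus U.
\]
Let $d(z)$ be the element of $S$ with row $\pred(z)$ if there is one, and arbitrary otherwise.
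Submit $\hyp_d$.
If it is rejected, obtain a refutation $(z,c')$ and query the row of $\iota z$.
If no element of $S\setminus\{d(z)\}$ has this row, add $\iota z$ to $S$ and $c'$ to $E$.
The rows are then distinct, and the phase ends.

Otherwise $\row(\iota z)=\row(s)$ for some $s\ne d(z)$, so $\pred(z)\ne\row(\iota z)$.
Call an element with this last property \emph{mispredicted}.
It must be a central set.
Starting from $U=z$, replace $U$ by a mispredicted $U\cup\{s\}$ with $s\in C\setminus U$ for as long as one exists.
This takes $O(p^3)$ queries.
We end with a mispredicted central set $U$ for which all these extensions are predicted correctly.

Choose $e\in E$ with $\pred(U)(e)\ne\lang(e[\iota U])$, and let $c=e[\iota(U\cup\{\square\})]$.
For each of the at least $|C|/4$ elements $s\in U\cap C$, we have $c[s]=e[\iota U]$.
For at least half of the elements $s\in C\setminus U$, hence for at least $|C|/8$ elements, we have $\lang(c[s])=\pred(U)(e)$.
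So $c$ splits $C$ as required.

\smallskip\noindent\emph{Completing the phase.}
Starting from $S$, split sets recursively.
Use the procedure above on sets of size greater than $1+16\ln p$, and a separating context from $E$ on the other sets with at least two elements.
Unless the phase ends on the way, this gives a binary decision tree whose leaves are the elements of $S$.
It has $p-1$ inner nodes and depth at most $\log_{8/7}p+16\ln p+1$.

For each $z\in GS$, send $\iota z$ down this tree using membership queries, and let $d(z)$ be the leaf reached.
Submit $\hyp_d$.
If it is rejected, obtain a refutation $(z,c')$.
The contexts in the decision tree separate the elements of $S$ from each other, and $\iota z$ from all of them except $d(z)$.
Add $\iota z$ to $S$, and let $E$ consist of these contexts together with $c'$.
This ends the phase.

\smallskip\noindent\emph{Counting.}
Phase $p$ makes at most $p$ equivalence queries, at most $p$ calls to \textsc{Resolve}, and $O(2^p\log(2p)+p^4)$ other membership queries.
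These sum to $O(2^n\log n)$ over $p\le n$.
By Theorem~\ref{thm:resolve} with $N=|I|+2^n$, the at most $n^2$ calls to \textsc{Resolve} also cost $O(2^n\log n)$ queries in total.\qed
\end{proof}

\end{document}
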